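\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Class}{\mathfrak C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOM}[1]{\mathrm{FO{+}MOD}_{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{A Hanf theorem for order-invariant first-order logic\\ with modulo counting quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
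\maketitle

\begin{abstract}
Order-invariant first-order logic with modulo $m$ counting quantifiers is neither Gaifman nor Hanf local, even on structures of bounded degree. We determine its expressive power on all classes of bounded degree, for every $m\geq2$. The truth of an order-invariant sentence depends only on the numbers of neighbourhood types of elements, up to a threshold, and on the numbers modulo $m$ of \emph{ordered} neighbourhood types of \emph{tuples}, taken in an arbitrary order. This yields a normal form and an effective syntax on these classes. On strings, for even $m$, the logic defines exactly the regular languages whose syntactic semigroup is locally commutative and has only subgroups of exponent dividing a power of $m$. For $m=2$, these results answer the two questions left open by Harwath and Schweikardt. The locality theorem is proved by identifying the obstruction to ordering two structures alike with a homotopy class, and showing that counting ordered patterns detects this class.
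\end{abstract}

\section{Introduction}

On structures of bounded degree, Hanf's theorem describes first-order logic completely: a sentence counts, up to a threshold, the elements of each neighbourhood type \cite{FSV}. For the extension $\FOM m$ by modulo $m$ counting quantifiers, the same numbers are also counted modulo $m$ \cite{Nurmonen,HKS}. These descriptions reduce questions of definability to questions about small neighbourhoods.

An \emph{order-invariant} sentence may use a linear order on the universe, provided that its truth does not depend on the order chosen. Such sentences model database queries that use the storage order without revealing it. They are much harder to understand. The order makes all elements adjacent, and the set of order-invariant sentences is undecidable. Order-invariant $\FO$ is nevertheless Gaifman local \cite{GS}, and it collapses to $\FO$ on strings and trees \cite{BS}. On classes of bounded degree, collapse theorems have been published for several restricted uses of the order: successor only \cite{Grange}, two variables \cite{BG}, cluster logic \cite{GG}, and local orders \cite{Aoki}.

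With modulo counting there is no such collapse. Niemist\"o \cite{Niemisto} gave order-invariant sentences that compute the sign of a permutation and the twist of a torus. Building on them, Harwath and Schweikardt \cite{HS} showed that order-invariant $\FOM m$ is not Gaifman or Hanf local with any sublinear radius, for any $m\geq2$. For even $m$ this holds already on strings, which refuted a conjecture of Benedikt and Segoufin \cite{BS}. All these examples have bounded degree.

The known positive results are partial. Alternating Gaifman locality \cite{Niemisto} and shift locality \cite{HS} are necessary conditions for definability, and concern permutations of tuples with disjoint neighbourhoods. On strings and for odd $m$, Niemist\"o showed that the order only adds the ability to count modulo powers of $m$ (see \cite[Section~4]{HS}). For $m=2$, Harwath and Schweikardt asked whether the definable string languages have a decidable algebraic characterisation, and whether they are captured by a logic with an effective syntax.

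We find the form of Hanf's theorem that holds for order-invariant $\FOM m$. Choose any order, and count modulo $m$ the tuples of bounded length according to the isomorphism types of their ordered neighbourhoods. We call the result a \emph{census}. It depends on the order. Our main result says that, on bounded degree, one census and the usual threshold information determine the truth of an order-invariant sentence (Theorem~\ref{thm:main}). The modulus need not be a prime power, and the sentence need only be invariant on the two structures being compared.

This description is exact, because the statement ``some order has this census'' is itself expressible by an order-invariant sentence. We obtain a normal form and an effective syntax on every class of bounded degree, for every modulus (Theorem~\ref{thm:syntax}). Strings with $m=2$ are the special case asked for in \cite{HS}. We also answer the other question, for all even $m$: the definable string languages are characterised by local commutativity and a condition on subgroups (Theorem~\ref{thm:strings}).

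Our proof takes from \cite{Grange,BG,GG} the division of neighbourhood types into rare and frequent ones, and the use of scattered copies of frequent neighbourhoods to build an order. With counting quantifiers, such copies cannot hide the rest of the structure, as Niemist\"o's examples show. We prove that what remains visible is a homotopy class of sections in the Barratt--Eccles model of stable homotopy \cite{BE}, and that a census detects the relevant part of this class.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:locality} states the locality theorem and derives the normal form. Section~\ref{sec:algebra} contains the topological part of the proof, and Section~\ref{sec:proof} the logical part. Section~\ref{sec:strings} treats strings, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures.}
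Throughout, $\sigma$ is a finite relational signature, structures are finite, and $m\geq2$. Adjacency, degree and distance refer to the Gaifman graph of the $\sigma$-relations, also when an order is present. The ball of radius $r$ around a tuple or set $\bar a$ is $N_r(\bar a)$. The \emph{$r$-type} of $\bar a$ is the isomorphism type of the substructure induced on $N_r(\bar a)$, with $\bar a$ distinguished. The \emph{ordered $r$-type} also records the restriction of the order to the whole of $N_r(\bar a)$.

\paragraph{Modulo counting and order-invariance.}
The logic $\FOM m$ extends $\FO$ by quantifiers stating that the number of witnesses is congruent to $i$ modulo $m$. Nesting them allows us to count tuples modulo $m$. A sentence over $\sigma\cup\{<\}$ is \emph{order-invariant on} a class $\Class$ if, on each member of $\Class$, it has the same truth value for all linear orders. If no class is named, we mean the class of all finite $\sigma$-structures.

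\begin{example}[Niemist\"o \cite{Niemisto}]\label{ex:sign}
A disjoint union of directed cycles is the graph of a permutation $\pi$. The parity of the number of pairs $x<y$ with $\pi(y)<\pi(x)$ is independent of the order. It distinguishes a cycle of length $2n$ from two cycles of length $n$. Whether a pair is counted depends only on its ordered $1$-type.
\end{example}

Let $\tp_0(\A,\bar a)$ be the atomic type of $\bar a$. Let $\tp_{j+1}(\A,\bar a)$ record, for each possible value of $\tp_j(\A,\bar aa)$, whether some element $a$ attains it and how many do so modulo $m$. There are finitely many such types for each rank and tuple length. The type $\tp_q$ determines the truth of all $\FOM m$-formulas of quantifier rank at most $q$. We write $\equiv_q$ for equality of $\tp_q$.

\paragraph{Block structures.}
Fix a finite set of \emph{blocks}. A \emph{block structure} is a possibly empty $\sigma$-structure with a map to the blocks and a linear order on each fibre of this map. Its signature has a unary predicate for each block and a symbol for the union of the fibre orders. We write $X|W$ for the part of $X$ lying over a set $W$ of blocks. The \emph{sum} $XY$ is the disjoint union in which, within each fibre, $X$ precedes $Y$.

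The usual induction on the rank shows that the type of a restriction is determined by the type of the whole, and the type of a sum by the types of the summands. Both statements also hold with parameters. In particular, the $\equiv_q$-classes form a finite monoid.

\begin{lemma}\label{lem:period}
For every block structure $X$ and all large $n$ we have $X^n\equiv_qX^{n+m^q}$. Hence every group in the monoid of $\equiv_q$-classes has exponent dividing $m^q$.
\end{lemma}
\begin{proof}
For $a$ in the $i$-th copy, $\tp_j(X^n,a)$ is determined by the rank $j$ types of $X^{i-1}$, $(X,a)$ and $X^{n-i}$. By induction on $j$, this triple has period $m^j$ in $i$ away from the two ends. For large $n$, adding $m^{j+1}$ copies therefore creates no new triple and changes the number of occurrences of each triple by a multiple of $m$.
\end{proof}

A linear order on the blocks turns each block structure into a linearly ordered $\sigma$-structure, by listing the fibres one after another.

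\begin{lemma}\label{lem:blocks}
Let the blocks be the vertices of a graph, and let $X,Y$ be block structures in which adjacent elements lie over equal or adjacent blocks. If $X|U\equiv_qY|U$ for every ball $U$ of radius $3^q$, then the associated linearly ordered structures are $\equiv_q$-equivalent.
\end{lemma}
\begin{proof}
Put $r_0=0$ and $r_{j+1}=3r_j+1$, so that $r_q\leq3^q$. Let $\bar a$ in $X$ and $\bar a'$ in $Y$ lie over the same tuple of blocks. We show by induction on $j\leq q$ that if they have the same rank $j$ type over the $r_j$-ball around these blocks, then they have the same rank $j$ type in the ordered structures. This is clear for $j=0$.

For the step to $j+1$, count the extensions by an element over each block $b$ separately. If $b$ is within distance $2r_j+1$ of the blocks of $\bar a$, then the $r_j$-ball of the extended tuple lies in the given $r_{j+1}$-ball. The counts of its types agree by assumption. Otherwise, the restriction to the $r_j$-ball of the extended tuple is the sum of a part around $\bar a$ and a part around $b$. The counts then agree by the hypothesis on the ball around $b$. Finally take $j=q$ and empty tuples.
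\end{proof}

\section{Locality on structures of bounded degree}\label{sec:locality}

\subsection{The locality theorem}

Write $\A\approx_{\rho,t}\B$ if each $\rho$-type of single elements occurs equally often in $\A$ and $\B$, or at least $t$ times in both.

\begin{definition}[Census]
The \emph{$(\rho,k)$-census} of an ordered structure assigns to every ordered $\rho$-type of tuples of length at most $k$ the number, modulo $m$, of tuples of that type.
\end{definition}

For fixed $\rho,k$ and a fixed degree bound there are finitely many censuses. Our main result says that Example~\ref{ex:sign} shows the only way in which Hanf's theorem can fail.

\begin{theorem}\label{thm:main}
For all $\sigma,m,d,q$ there are $\rho,k,t$ with the following property. Let $\A,\B$ be $\sigma$-structures of degree at most $d$ with $\A\approx_{\rho,t}\B$. Suppose that some order on $\A$ and some order on $\B$ have the same $(\rho,k)$-census. Then there are orders $<_1,<_2$ with $(\A,<_1)\equiv_q(\B,<_2)$.

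In particular, $\A$ and $\B$ agree on every $\FOM m$-sentence of quantifier rank at most $q$ that is order-invariant on both.
\end{theorem}

The proof occupies Sections~\ref{sec:algebra} and~\ref{sec:proof}. We first derive the normal form.

\subsection{Normal form and effective syntax}

Fix $d$. A \emph{threshold statement} says that at least $t$ elements have a given $\rho$-type. A \emph{census statement} says that the degree is at most $d$ and that \emph{some} linear order has a given $(\rho,k)$-census. Boolean combinations of such statements, with arbitrary $\rho,k,t$, form a decidable set of expressions, and no invariance condition is imposed on them.

\begin{theorem}\label{thm:syntax}
Let $\Class$ be any class of $\sigma$-structures of degree at most $d$. For a Boolean query on $\Class$, the following are equivalent.
\begin{enumerate}
\item It is defined on $\Class$ by an $\FOM m$-sentence that is order-invariant on $\Class$.
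\item It is defined on $\Class$ by a Boolean combination of threshold statements and census statements.
\item It is defined on $\Class$ by an $\FOM m$-sentence that is order-invariant on all finite structures.
\end{enumerate}
The translation from (2) to (3) is computable. Thus order-invariant $\FOM m$ has an effective syntax on $\Class$.
\end{theorem}
\begin{proof}
Clearly (3) implies (1). Assume (1), and take $\rho,k,t$ from Theorem~\ref{thm:main}. For each $\A\in\Class$ satisfying the query and each order on $\A$, form the conjunction of a description of its $\approx_{\rho,t}$-class and its census statement. There are finitely many such conjunctions. By the theorem, their disjunction defines the query on $\Class$.

It remains to express a census statement with the help of a given order $<$. We claim that if some order $<'$ has census $\gamma$, then so does an order obtained from $<$ by moving boundedly many elements to the front. We use a Ramsey argument familiar from polynomials modulo composite numbers \cite{BBR}.

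For $S\subseteq A$, let $f(S)$ be the census of the order that lists $S$ according to $<'$ and then the rest according to $<$. Since $f(A)=\gamma$, there is a minimal $S$ with $f(S)=\gamma$. The contribution of a tuple $\bar a$ to $f(S)$ depends only on $S\cap N_\rho(\bar a)$. If $n$ bounds the size of these balls, M\"obius inversion gives vectors $c_I$ over $\ZZ/m$ such that
\[
f(S\setminus T)=f(S)+\sum_{I\subseteq T,\ 1\leq|I|\leq n}c_I\qquad\text{for all }T\subseteq S.
\]
If $|S|$ exceeds a computable Ramsey bound, there is a set $T\subseteq S$ of size $m\cdot n!$ on whose subsets $c_I$ depends only on $|I|$. Since $m$ divides $\binom{m\cdot n!}{i}$ for $1\leq i\leq n$, we get $f(S\setminus T)=\gamma$. This contradicts minimality and proves the claim.

The required sentence checks the degree, existentially quantifies the list of moved elements, and counts tuples in the modified order. It is equivalent to the census statement for every $<$, and is therefore order-invariant.
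\end{proof}

\section{Sets with several orders}\label{sec:algebra}

We use simplicial sets and simplicial groups, and write $BG$ for the classifying space of a simplicial monoid or group $G$. The only result of this section needed later is Proposition~\ref{prop:sections}. We rely on the following classical facts, where $p$ is a prime.

\begin{itemize}
\item[(F1)] If $M$ is the nerve of a permutative category, then $BM$ is an infinite loop space \cite{Segal}. In particular it is \emph{simple}: its fundamental group is abelian and acts trivially on all homotopy groups.
\item[(F2)] If $M$ is a simplicial monoid and $\pi_0M$ is central in $H_*(M)$, then $H_*(\Omega BM)=H_*(M)[(\pi_0M)^{-1}]$ \cite{MS}.
\item[(F3)] Let $X$ be connected and simple, with finitely generated homotopy groups. Let $X$ map to a tower of fibrations of connected spaces $Y_k$ whose homotopy groups are finite $p$-groups. If $\varinjlim H^*(Y_k;\FF_p)\to H^*(X;\FF_p)$ is bijective, then each map $\pi_jX\to\pi_j\varprojlim Y_k$ is a pro-$p$ completion \cite[III.6 and VI.5]{BK}.
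\item[(F4)] Pro-$p$ completion is exact on finitely generated nilpotent groups \cite[VI.2]{BK}.
\item[(F5)] Consider power series over $\FF_p$ in non-commuting variables $X$ of positive degrees, with finitely many variables of each degree. The elements $1+X$ form a basis, converging to $1$, of a free pro-$p$ group. The continuous cohomology of this group vanishes above degree $1$ \cite{Koch}.
\end{itemize}

\subsection{Patterns}

Let $S$ be a finite set. Let $M(S)_j$ consist of the isomorphism types of finite $S$-labelled sets with $j+1$ linear orders. The product $XY$ puts $X$ before $Y$ in every order. Omitting and repeating orders make $M(S)$ a simplicial monoid. It is the nerve of the permutative category of words over $S$ and label-preserving bijections between their positions.

The common initial segments of the orders of $X$ form a chain. Hence $M(S)_j$ is the free monoid on its \emph{indecomposable} elements. Let $F(S)_j$ be the free group on the same elements. The resulting simplicial group $F(S)$ is the construction of Barratt and Eccles \cite{BE}. A free monoid and the corresponding free group have equivalent classifying spaces, so $BM(S)\simeq BF(S)$. A partial map from $S$ to $S'$ acts on these objects by relabelling, deleting the elements whose label has no image.

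For $X\in M(S)_j$, let
\[
\mu(X)=\sum_{Y\subseteq X}Y,
\]
where each subset carries the induced labels and orders. We view $\mu(X)$ as a power series over $\FF_p$ in the indecomposables, graded by size. Its coefficients count the \emph{patterns} in $X$ modulo $p$. The map $\mu$ is multiplicative and has constant term $1$, so it extends to $F(S)_j$. Let $P_k(S)_j$ be its image modulo terms of size greater than $k$. Then $P_k(S)$ is a simplicial finite $p$-group. Put $P(S)=\varprojlim P_k(S)$. These groups are also functorial in partial maps: a pattern containing a deleted element is sent to zero.

\begin{lemma}\label{lem:patterns}
The groups $\pi_jF(S)$, $j\geq0$, are finitely generated abelian, with trivial action of $\pi_0F(S)$. The maps $\pi_jF(S)\to\pi_jP(S)$ are pro-$p$ completions.
\end{lemma}
\begin{proof}
We omit $S$ from the notation.

\emph{Step 1: the abelianisation.} In $F_j^{\rm ab}$, put
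\[
X^\flat=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,Y.
\]
This vanishes for decomposable $X$. For indecomposable $X$ it equals $X$ plus a combination of smaller generators. So $F^{\rm ab}=\bigoplus_{n\geq1}C_n$ as a simplicial abelian group, where $C_n$ is spanned by the $X^\flat$ with $|X|=n$. Moreover, $C_n$ is the free abelian group on all $X$ of size $n$ modulo the decomposable ones.

We claim that $\pi_jC_n=0$ for $j<n-1$. Let $n\geq2$, and let $E$ be the simplicial set of all sequences of linear orders on $\{1,\dots,n\}$. It is contractible. For a non-empty proper subset $I$, let $E_I$ consist of the sequences of orders with initial segment $I$. An intersection of such $E_I$ is contractible if the sets $I$ form a chain, and empty otherwise. By the nerve lemma, $E'=\bigcup_IE_I$ has the homotopy type of a sphere of dimension $n-2$. Thus $\ZZ[E]/\ZZ[E']$ is a complex of free $\ZZ[\Sym(n)]$-modules that is exact, hence split exact, below degree $n-1$. Tensoring over $\ZZ[\Sym(n)]$ with $\ZZ[S^n]$ gives $C_n$, and the claim follows.

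Since each $F_j$ is free, $H_{j+1}(BF;\ZZ)=\pi_jF^{\rm ab}$, which is finitely generated by the claim. By (F1), $BF$ is simple. Serre's finite generation theorem now gives the first assertion.

\emph{Step 2: $P_j$ is free.} Fix an indecomposable $X$ with elements $1,\dots,n$. Take the free group on symbols $g_Y$ for $\emptyset\neq Y\subseteq X$, and put $g_\emptyset=1$. It has commuting idempotent endomorphisms $\delta_i\colon g_Y\mapsto g_{Y\setminus\{i\}}$. Define
\[
z_0=g_X,\qquad z_i=z_{i-1}(\delta_iz_{i-1})^{-1}.
\]
Then $\delta_iz_n=1$ for all $i$. Let $\tilde X\in F_j$ be the image of $z_n$ under $g_Y\mapsto Y$. It is $X$ times a word in smaller generators, so the $\tilde X$ form a basis of $F_j$. The image of $\tilde X$ in $F_j^{\rm ab}$ is $X^\flat$.

Expand $g_Y$ as $1+\sum_{\emptyset\neq Z\subseteq Y}t_Z$ in non-commuting variables $t_Z$. Under this expansion, $\delta_i$ sets $t_Z=0$ whenever $i\in Z$. Hence, in each non-constant monomial in the expansion of $z_n$, the sets $Z$ cover $X$. The only linear term is $t_X$. Substituting $Z$ for $t_Z$ yields
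\[
\mu(\tilde X)=1+X+(\text{decomposable terms of size at least }|X|).
\]
Therefore $X\mapsto\mu(\tilde X)-1$ defines a continuous automorphism of the power series algebra: on each finite truncation it is the identity modulo the square of the augmentation ideal, and so is bijective. By (F5), $P_j$ is the free pro-$p$ group on the basis $\mu(\tilde X)$, which converges to $1$.

\emph{Step 3: cohomology.} With coefficients in $\FF_p$, the cohomology of $F_j$ and the continuous cohomology of $P_j$ vanish above degree $1$. By Step 2, in degree $1$ the comparison map is the inclusion
\[
\bigoplus_n\mathrm{Hom}((C_n)_j,\FF_p)\ \longrightarrow\ \prod_n\mathrm{Hom}((C_n)_j,\FF_p).
\]
As $j$ varies, this is a quasi-isomorphism, because by Step 1 only finitely many $n$ contribute to each cohomology group. The spectral sequence from $H^i(G_j)$ to $H^{i+j}(BG)$ commutes with direct limits. It shows that $\varinjlim H^*(BP_k;\FF_p)\to H^*(BF;\FF_p)$ is bijective. Now apply (F3).
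\end{proof}

We also need a variant with placeholders. An element of $M^*(S)_j$ is a set labelled by $S\cup\{*\}$, with $j+1$ linear orders and an additional \emph{reference order} on its stars. We require that the set is empty, or that it has a star which is least in all these orders. Products concatenate all orders. Faces and degeneracies leave the reference order alone, and partial maps keep the stars.

Without the requirement, we would get a free monoid as before. So $M^*(S)_j$ consists of the empty word and the words beginning with the letter $*$. It is free on the words in which this letter occurs exactly once, at the beginning. Let $F^*(S)$ be the corresponding simplicial group.

\begin{lemma}\label{lem:stars}
Deleting and counting the stars gives a weak equivalence $F^*(S)\to F(S)\times\ZZ$.
\end{lemma}
\begin{proof}
Because of the reference order, automorphisms fix the stars. So, for each $n\geq1$, deleting the stars from the objects with exactly $n$ stars is an equivalence of groupoids. Thus $H_*(M^*(S))$ is the subring $\ZZ\oplus tH_*(M(S))[t]$ of the graded commutative ring $H_*(M(S)\times\NN)=H_*(M(S))[t]$. The two rings become equal when the components are inverted. By (F2), the map in the statement is a homology equivalence. A homology equivalence of simplicial groups is a weak equivalence.
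\end{proof}

\subsection{Sections}

Let $\K$ be a finite simplicial complex with ordered vertices, and $\K_0$ a subcomplex. A \emph{diagram} $G$ assigns a simplicial monoid or group $G(W)$ to each simplex $W\in\K$, with functorial maps $G(W)\to G(W')$ for $W\subseteq W'$. A \emph{section} is a family of simplices $x_W\colon\Delta^W\to G(W)$ such that the image of $x_W$ in $G(W')$ is the $W$-face of $x_{W'}$.

For a diagram of groups, let $\Gamma(G)$ be the group of sections and $\Gamma_0(G)$ the normal subgroup of sections trivial on $\K_0$. Let $T(G)$ be the simplicial group whose $n$-simplices are the compatible families $\Delta^W\times\Delta^n\to G(W)$ that are trivial for $W\in\K_0$. Put
\[
\Pi(G)=\pi_0T(G).
\]
This is $\Gamma_0(G)$ modulo homotopy relative to $\K_0$. The group $\Gamma(G)$ acts on it by conjugation. We write $\Pi^\nu$ for the subgroup of a group $\Pi$ generated by the $\nu$-th powers.

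Now let finite sets $S_W$ be given, with functorial partial maps from $S_W$ to $S_{W'}$ for $W\subseteq W'$. They define diagrams $M,M^*,F,F^*,P_k,P$. In a section of $M$, the component at $W$ is an $S_W$-labelled set with one order for each vertex of $W$.

\begin{proposition}\label{prop:sections}
\leavevmode
\begin{enumerate}
\item[(a)] $\Pi(F)$ is finitely generated and nilpotent.
\item[(b)] For each power $p^a$ of a prime $p$ there is a $k_0$ with the following property. Let $s,s'$ be sections of $M$ that agree on $\K_0$. Suppose that, for all $W$, each pattern of size at most $k_0$ occurs equally often modulo $p$ in $s_W$ and $s'_W$. Then the class of $s's^{-1}$ lies in $\Pi(F)^{p^a}$.
\item[(c)] The map $\Pi(F^*)\to\Pi(F)\times\Pi(\ZZ)$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Build $\K$ from $\K_0$ by adding one simplex at a time, each after its faces. Let $T$ and $T'$ be the simplicial groups before and after adding a simplex $W$ of dimension $j$. Then $T'\to T$ is a pullback of the fibration $G(W)^{\Delta^W}\to G(W)^{\partial\Delta^W}$, whose fibre is $\Omega^jG(W)$. This gives a natural long exact sequence of groups
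\[
\cdots\to\pi_{n+1}T\to\pi_{n+j}G(W)\to\pi_nT'\to\pi_nT\to\cdots\to\pi_0T'\to\pi_0T.
\]
Such pullbacks preserve weak equivalences, so (c) follows from Lemma~\ref{lem:stars}.

For $G=F$, conjugation by $\pi_0T'$ acts on $\pi_jF(W)$ through $\pi_0F(W)$, hence trivially. So $\pi_0T'$ is a central extension of a subgroup of $\pi_0T$ by a finitely generated group. Induction gives (a), and shows that all $\pi_nT$ are finitely generated.

For $G=P$, the sequence consists of pro-$p$ groups and continuous maps. Compare it with the pro-$p$ completion of the sequence for $F$, which is exact by (F4). By Lemma~\ref{lem:patterns}, induction and the five lemma, the comparison is bijective on $\pi_nT$ for $n\geq1$. By the four lemma it is injective on $\pi_0T$. Hence the completion $\widehat\Pi$ of $\Pi(F)$ embeds in $\Pi(P)$.

The kernel of $\widehat\Pi\to\Pi(F)/\Pi(F)^{p^a}$ is open. Its complement is compact, so has a closed image in $\Pi(P)$ which misses $1$. The preimage of this image in $\Gamma_0(P)$ is closed and misses $1$. It therefore misses the kernel of $\Gamma_0(P)\to\Gamma_0(P_{k_0})$ for some $k_0$. In the situation of (b), the image of $s's^{-1}$ lies in this last kernel, which proves (b).
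\end{proof}

\section{Proof of the locality theorem}\label{sec:proof}

Here is the plan. We colour the two structures and group their elements into boundedly many blocks. Over a few nearby blocks, a structure falls apart into small sheets. The orders on the sheets form a section in the sense of Section~\ref{sec:algebra}. Equality of the censuses lets us choose the colourings so that the two sections are homotopic up to $m^q$-th powers. We then cut out scattered balls and place them at the two ends of the fibres. They turn the relevant monoids of types into groups, and reordering them carries out the homotopy. Lemma~\ref{lem:blocks} finishes the proof.

We may assume $q\geq1$. Put
\[
\nu=m^q,\quad r=3^q,\quad R=10r,\quad \ell=20r,\quad L=100r,\quad D=5L,\quad \rho=2D.
\]
Let $\Delta$ bound the size of a ball of radius $D$ in degree $d$. Fix disjoint palettes $C_0,C_1$ of sizes $\Delta$ and $6^{\Delta^2}$.

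We work with ordered structures $\A,\B$ of degree at most $d$ and subsets $Z_\A,Z_\B$, listed increasingly by tuples $\bar z_\A,\bar z_\B$. We drop the subscript when either structure is meant. We assume the following.
\begin{itemize}
\item[(H1)] The tuples $\bar z_\A$ and $\bar z_\B$ have the same ordered $\rho$-type. Let $\theta$ be the isomorphism witnessing this.
\item[(H2)] For every ordered $\rho$-type, the number of tuples $\bar a$ of length at most $k_1$ for which $\bar z\bar a$ has this type is the same modulo $m$ in both structures.
\item[(H3)] Take any list of at most $n_0$ $\rho$-types, each occurring outside $Z$ in $\A$ or in $\B$. Then both structures contain a list of elements of these types, at distance greater than $3\rho$ from each other and from $Z$.
\end{itemize}
The numbers $k_1$ and $n_0$ will depend only on $\sigma,m,d,q$. Section~\ref{sec:constants} derives (H1)--(H3) from the hypotheses of Theorem~\ref{thm:main}.

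\subsection{The section of a structure}

A \emph{colouring} is a map to $C_0\cup C_1$ that gives different colours to distinct elements at distance at most $D$. Any partial colouring extends greedily. A \emph{labelling} of $\A$ or $\B$ consists of a colouring and a \emph{height} function to $\{0,\dots,L\}$ that vanishes on $Z$ and differs by at most $1$ on adjacent elements.

The \emph{block} $\beta(v)$ of an element is its labelled $R$-type. We take all blocks occurring in any labelling of either structure, and fix a linear order on them. Two blocks are adjacent if they belong to adjacent elements in some labelling. A block has a height, and the heights of adjacent blocks differ by at most $1$.

\begin{lemma}\label{lem:separation}
In any labelling, if $\dist(\beta(u),\beta(v))\leq j\leq R$, then $\dist(u,v)\leq j$ or $\dist(u,v)>D-j$.
\end{lemma}
\begin{proof}
We may assume that there is a path $\beta(u)=b_0,\dots,b_j=\beta(v)$. Inductively, some $u_i$ within distance $i$ of $u$ has the labelled $(R-i)$-type prescribed by $b_i$. Indeed, $b_i$ and $b_{i+1}$ are the blocks of adjacent elements $y,y'$ in some labelling, and an isomorphism from $N_{R-i}(y)$ to $N_{R-i}(u_i)$ sends $y'$ to a suitable $u_{i+1}$. Now $u_j$ and $v$ have the same colour, so they are equal or more than $D$ apart.
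\end{proof}

Let $V$ be a set of blocks of diameter at most $8r$. By the lemma, having distance at most $8r$ is an equivalence relation on $\beta^{-1}(V)$. Its classes are the \emph{sheets} over $V$. Distinct sheets are more than $D-8r$ apart.

The elements of a sheet have distinct colours, hence distinct blocks. The set of these blocks is the \emph{shape} of the sheet. The shape determines the induced structure, since the block of an element records the colours in all tuples of relations containing it. Let $S(V)$ be the set of shapes occurring in any labelling of either structure. For $V'\subseteq V$, intersection with $V'$, when non-empty, sends sheets to sheets and gives a partial map from $S(V)$ to $S(V')$.

Let $\K$ be the complex of non-empty sets of blocks of diameter at most $4r$. Let $\K_0$ consist of the simplices all of whose blocks have height less than $50r$. For a block $b$ and for $W\in\K$, put
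\[
V_b=N_{4r}(b),\qquad V_W=\bigcap_{b\in W}V_b\supseteq W,\qquad S_W=S(V_W).
\]
These sets give diagrams as in Section~\ref{sec:algebra}. Write $\Pi=\Pi(F)$.

A labelling $\lambda$ and an order $<$ define a section $s(\lambda,<)$ of $M$, as follows. Order the sheets over $V_b$ by their $<$-least elements, and call this order $\prec_b$. For $b\in W$, each sheet over $V_W$ extends to a unique sheet over $V_b$, and distinct sheets have distinct extensions. The component $s_W$ is the set of sheets over $V_W$, labelled by their shapes, with the orders $\prec_b$ for $b\in W$.

Let $Q$ be the quotient of $\Gamma(F)$ by the normal subgroup of those sections in $\Gamma_0(F)$ whose class lies in $\Pi^\nu$. Write $[\lambda,<]$ for the image of $s(\lambda,<)$ in $Q$. By Proposition~\ref{prop:sections}(a), the subgroup $\Pi/\Pi^\nu$ of $Q$ is finite and nilpotent.

\begin{lemma}\label{lem:change}
\leavevmode
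\begin{enumerate}
\item[(a)] If $<$ and $<'$ agree on the elements of height less than $L$, then $[\lambda,<]=[\lambda,<']$.
\item[(b)] Let $\lambda,\lambda'$ differ only within $N_L(v)$, and let $N_{2L}(v)$ be an initial segment of $<$. Then $s(\lambda',<)\,s(\lambda,<)^{-1}$ depends only on the isomorphism type of $N_{2L}(v)$ with its centre and its two labellings.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Assign the order $\prec_b$ to the vertex $(b,0)$ of $\Delta^W\times\Delta^1$, and $\prec'_b$ to $(b,1)$. This defines a homotopy between the sections. It is constant on $\K_0$, because for $\{b\}\in\K_0$ the heights in $V_b$ are less than $54r$.

(b) Fix $W$. Blocks change only within $N_{L+R}(v)$. Call a sheet over $V_W$ \emph{near} if it meets $N_{L+R+8r}(v)$. The other sheets, and their extensions to the sets $V_b$ with $b\in W$, are the same for both labellings.

The extension of a near sheet to $V_b$ lies in $N_{2L}(v)$. Since $D-8r>4L$, no other sheet over $V_b$ meets this ball. So each labelling has at most one near sheet, and that sheet comes first in every order. The two components at $W$ thus have the form $ay$ and $a'y$, where $a$ and $a'$ are empty or single sheets. Both $a$ and $a'$ can be read off $N_{2L}(v)$, and the quotient is $a'a^{-1}$.
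\end{proof}

\subsection{Choosing the colourings}

A census does not mention colours. To connect it with sections, we average over colourings using signed integer weights. The next lemma is an integer analogue of the finitely dependent colourings of Holroyd and Liggett \cite{HL}.

\begin{lemma}\label{lem:weights}
One can assign integer weights to the proper $C_1$-colourings of every ordered graph of degree at most $\Delta$ so that the following hold. The weights sum to $1$. The total weight of the extensions of a given colouring of a vertex set $Y$ depends only on the isomorphism type of the ordered graph formed by the coloured set $Y$, its neighbours, and the edges meeting $Y$.
\end{lemma}
\begin{proof}
Start from the following sum of matrices of square zero:
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}=
\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+
\begin{pmatrix}0&1\\0&0\end{pmatrix}+
\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
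\]
Repeat each summand along the diagonal of an $\NN\times\NN$ matrix, once on the index pairs $\{0,1\},\{2,3\},\dots$ and once on $\{1,2\},\{3,4\},\dots$. This gives banded matrices $T_1,\dots,T_6$ with $T_a^2=0$ whose sum is the matrix unit $E_{00}$.

Give the colouring $a_1\cdots a_n$ of a directed path the weight $(T_{a_1}\cdots T_{a_n})_{00}$. Improper colourings have weight zero, and the total weight is $1$. Summing over the colour of a vertex inserts $E_{00}$ and splits the product. So the total weight of the extensions of a partial colouring is the product of the weights of its maximal coloured subpaths.

In an ordered graph, give an edge $u<v$ the index $(i,j)$ if $v$ is the $i$-th neighbour of $u$ and $u$ is the $j$-th neighbour of $v$. The edges of one index partition the vertices into increasing paths, some of them trivial. Use one of $\Delta^2$ colour coordinates for each index, and multiply the weights of all these paths.
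\end{proof}

For now, use the heights $\min(\dist(v,Z),L)$ and the given orders. Call $N_{3L}(Z)$ the \emph{core}. Fix colourings of the two cores by $C_0$ that correspond under $\theta$. A colouring is \emph{admissible} if it extends the fixed one. Write $[c]\in Q$ for the class it defines. By (H1), the sections of all admissible colourings of $\A$ and $\B$ agree on $\K_0$.

Suppose two admissible colourings differ only at $v$. All of $N_{2L}(v)$ has height $L$, so by Lemma~\ref{lem:change}(a) we may move this ball to the front. By part (b), the change multiplies $[c]$ on the left by an element of $\Pi/\Pi^\nu$ that depends only on the two colourings of $N_{2L}(v)$. Let $J$ be the subgroup generated by all these elements, from both structures.

\begin{lemma}\label{lem:coset}
The coset $J[c]$ is the same for all admissible colourings $c$ of $\A$ and of $\B$.
\end{lemma}
\begin{proof}
Two admissible colourings of one structure are connected by single changes. To see this, give the elements their target colours one at a time, first moving each conflicting element to another available colour. A conflicting element is neither in the core nor already treated. Thus $\A$ determines one coset and $\B$ determines one coset.

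Suppose they differ. The group $\Pi/\Pi^\nu$ is the direct product of the $p$-groups $\Pi/\Pi^{p^a}$, where $p^a$ runs over the maximal prime powers dividing $\nu$. Its subgroup $J$ splits accordingly. So the cosets remain different modulo some $\Pi^{p^a}$.

Take $k_0$ from Proposition~\ref{prop:sections}(b). Let $\mathbf v(c)$ be the vector of numbers modulo $p$ of all patterns of size at most $k_0$ in all components of the section of $c$. By the proposition, no vector arises from both structures. Hence there is a polynomial $f$ over $\FF_p$, of degree less than $p$ in each variable, such that $f(\mathbf v(c))$ is always $1$ for $\A$ and always $0$ for $\B$.

Apply Lemma~\ref{lem:weights} to the elements outside the core, joining two of them when their distance is at most $D$. This gives weights $\omega(c)$ on admissible colourings. The sum
\begin{equation}\label{eq:average}
\sum_c\omega(c)\,f(\mathbf v(c))\ \in\ \FF_p
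\end{equation}
is $1$ for $\A$ and $0$ for $\B$.

Represent each sheet by its least element. Then each coordinate of $\mathbf v(c)$ is a sum, over tuples $\bar a$ of length at most $k_0$, of a function of the ordered and labelled $(R+8r)$-type of $\bar a$. Multiplying out, the same holds for $f(\mathbf v(c))$, with tuples of length at most $k_0\deg f$. We choose $k_1$ at least this large. By Lemma~\ref{lem:weights}, the weighted sum over $c$ of the term for $\bar a$ depends only on the ordered $\rho$-type of $\bar z\bar a$. Indeed, this type determines the heights, the core colours, and the edges of the auxiliary graph that meet $N_{R+8r}(\bar a)$. By (H2), the sum \eqref{eq:average} has the same value in both structures, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sites}
Consider a list of at most $n_0-|\Pi/\Pi^\nu|^2$ types as in (H3). There are lists of elements of these types in $\A$ and $\B$, called \emph{sites} and spaced as in (H3), and labellings and new orders of both structures, with the following properties. Let $Y$ consist of $Z$ and the sites.
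\begin{enumerate}
\item[(a)] The height of $v$ is $\min(\dist(v,Y),L)$.
\item[(b)] There is an isomorphism $\theta'\colon N_{2L}(Y_\A)\to N_{2L}(Y_\B)$ that matches the sites and preserves labels and order.
\item[(c)] The two sections have the same image in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a sequence of at most $|J|^2$ of the generators of $J$ such that every element of $J$ is the product of a subsequence. Each generator comes from changing the colour of some $v$ outside the core. By (H3), choose the sites together with one further element of $\A$ for each term of the sequence, with the $\rho$-type of the corresponding $v$.

Around each further element, copy the colouring of $N_D(v)$ before the change. This is a partial colouring, since $\rho=2D$. Colour the $D$-balls around corresponding sites of $\A$ and $\B$ alike, and extend to admissible colourings. The changes at the further elements can now be made independently. So we can multiply the class of $\A$ by any element of $J$. By Lemma~\ref{lem:coset}, we can make it equal to the class of $\B$.

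Now treat the sites one at a time. Move the $2L$-ball of the site to the front, in corresponding orders in the two structures. By Lemma~\ref{lem:change}(a), the classes do not change. Then replace each height by its minimum with the distance to the site. By Lemma~\ref{lem:change}(b), both classes are multiplied by the same element. At the end, (a)--(c) hold.
\end{proof}

\subsection{Carrying out a homotopy}

From now on we call the blocks introduced so far \emph{ordinary}. For each labelled $(\ell+R)$-type $\tau$ of an element of height at least $40r$, in any labelling, choose a representative $v$. The \emph{template} of $\tau$ is the substructure on $N_\ell(v)$, with blocks assigned as follows. An element $u$ with $\dist(u,v)\leq8r$ lies over $\beta(u)$. Any other element lies over a new \emph{private} block $(\tau,u)$. The ordinary blocks used by templates have height at least $32r$.

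Extend the graph of blocks by joining the blocks of adjacent elements of a template. The map $(\tau,u)\mapsto\beta(u)$ retracts the extended graph onto the old one. So distances between ordinary blocks do not change. A \emph{window} is a ball $U$ of radius $r$ in the extended graph. Its ordinary part $U^\circ$ has diameter at most $2r$.

Let $\Lambda$ be the monoid of disjoint unions of copies of templates, with arbitrary orders on the fibres. For $u\in\Lambda$, let $\tp(u)$ be the tuple of the types $\tp_q(u|U)$ over all windows $U$. Then $\tp(\Lambda)$ is a finite monoid. Choose $w\in\Lambda$ such that $e=\tp(w)$ is an idempotent in its minimal ideal. Then
\[
\G=e\,\tp(\Lambda)\,e
\]
is a group with identity $e$. Its projection $\G_U$ to a window has exponent dividing $\nu$, by Lemma~\ref{lem:period}.

Call $u,u'\in\Lambda$ \emph{similar} if they differ only in the orders on ordinary fibres. Let $\Theta$ be the set of all $\tp(wuw)$ such that $u$ is similar to some $u'$ with $\tp(wu'w)=e$. Passing from $u_1,u_2$ to $u_1wu_2$ shows that $\Theta$ is closed under products. So it is a subgroup of $\G$.

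We can choose \emph{pairwise similar} elements $u_g$, for $g\in\Theta$, with
\begin{equation}\label{eq:ug}
\tp(wu_gw)=g.
\end{equation}
To do so, fix a witnessing pair $(u,u')$ for each member of $\Theta$. Form a sum with one term from each pair, separated by copies of $w$. For $u_g$, use the first member of the pair for $g$ and the second member of every other pair.

We next evaluate sections of $F^*$ in the groups $\G_U$. Let $V\in\K$ have all heights at least $40r$, and let $x$ be a simplex of $M^*(S(V))$ with orders indexed by $V$. A \emph{lift} of $x$ is an element of $\Lambda$ obtained as follows.
\begin{itemize}
\item Replace each star by a copy of $w$. Replace each other element by a template centred in a sheet of the shape given by its label.
\item Order the fibre over $b\in V$ by the $b$-th order of $x$, keeping the order inside each copy of $w$.
\item In any other fibre, list the copies of $w$ in the reference order, followed by the remaining elements in any order.
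\end{itemize}
Let $U$ be a window with $\emptyset\neq U^\circ\subseteq V$. All of $U$ is within distance $6r$ of each block of $V$. By the retraction and Lemma~\ref{lem:separation}, a template centred over $V$ has elements over $U$ only within distance $6r$ of its centre. These belong to its central sheet. Hence the restriction of a lift to $U$ depends only on the $U^\circ$-face of $x$, mapped to $M^*(S(U^\circ))$.

Taking $V=U^\circ$, we obtain a monoid homomorphism $x\mapsto t_U(x)$, where $t_U(x)$ is the rank $q$ type of this restriction. A non-empty $x$ begins with a star, so $e_Ut_U(x)=t_U(x)$. It follows that
\[
x\longmapsto e_U\,t_U(x)\,e_U
\]
is a homomorphism to $\G_U$. This is the reason for introducing stars. The homomorphism extends to the free group, and we call it \emph{evaluation at $U$}.

For $x\in\Gamma_0(F^*)$, define $\bar x\in\prod_U\G_U$ as follows. If $U^\circ\in\K\setminus\K_0$, then all its heights are at least $48r$, and $\bar x_U$ is the evaluation of $x_{U^\circ}$, mapped to $F^*(S(U^\circ))$. Otherwise $\bar x_U=e_U$. The second rule agrees with evaluation whenever that is defined, because $x$ is trivial on $\K_0$. The map $x\mapsto\bar x$ is a homomorphism.

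\begin{lemma}\label{lem:realise}
If the class of $x\in\Gamma_0(F^*)$ lies in $\Pi(F^*)^\nu$, then $\bar x\in\Theta$.
\end{lemma}
\begin{proof}
The map $x\mapsto\bar x$ kills $\nu$-th powers. So we may assume that there is a homotopy, relative to $\K_0$, from $1$ to $x$. Let $b_1<\dots<b_n$ be the ordinary blocks. Let $x^i_W$ be the value of the homotopy on the simplex with vertices $(b_j,0)$ for $j\leq i$ and $(b_j,1)$ for $j>i$, where $b_j\in W$. Then $x^i\in\Gamma_0(F^*)$, $x^0=x$ and $x^n=1$. It suffices to show that
\[
g=\overline{x^{i-1}}\,\big(\overline{x^{i}}\big)^{-1}
\]
lies in $\Theta$ for each $i$. Put $b=b_i$. We have $g_U=e_U$ whenever $b\notin U$. If $b$ has height less than $48r$, then every window containing $b$ has its ordinary part in $\K_0$, and $g=e$.

Otherwise, let $V$ be the set of ordinary blocks within distance $2r$ of $b$. It is a simplex with all heights at least $46r$, and it contains $U^\circ$ for each window $U\ni b$. The simplices $x^{i-1}_V$ and $x^i_V$ are two faces of one simplex $y$ of the homotopy, in which $b$ occurs twice. Map $y$ to $F^*(S(V))$, write it as a word in the generators, and replace each exponent $-1$ by $\nu-1$. This gives a simplex of $M^*(S(V))$ without changing any evaluation of a face.

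The two faces of this simplex differ only in the order indexed by $b$. So they have lifts $u,u'$ that differ only in the order on the fibre over $b$. Then
\[
g=\tp(wuw)\,\tp(wu'w)^{-1}.
\]
On windows containing $b$ this holds by construction, and on the others both sides are trivial. The similar elements $u(wu')^{\nu-1}$ and $u'(wu')^{\nu-1}$ witness that $g\in\Theta$.
\end{proof}

\subsection{Construction of the orders}

Make a list with one entry for each copy of a template in $w\,w\,u_e\,w$. The entry is the $\rho$-type of the centre of the template in the structure from which it was taken. That centre has positive height, so it lies outside $Z$. Choose $n_0$ large enough to apply Lemma~\ref{lem:sites} to this list. Let $s_\A,s_\B$ be the resulting sections.

Putting a star in front of every component gives sections $*s_\A$ and $*s_\B$ of $M^*$. Put
\[
x=(*s_\A)^{-1}(*s_\B).
\]
By Lemma~\ref{lem:sites}(c) and Proposition~\ref{prop:sections}(c), $x$ lies in $\Gamma_0(F^*)$ and its class lies in $\Pi(F^*)^\nu$. By Lemma~\ref{lem:realise}, $g=\bar x$ belongs to $\Theta$.

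Identify the $\ell$-balls around the sites with the corresponding copies of templates, compatibly with $\theta'$. Let $\A_0,\B_0$ be the substructures on the remaining elements. They are block structures via $\beta$, with the fibre over $b$ ordered by $\prec_b$. Give $\A$ and $\B$ the blocks and fibre orders of
\begin{equation}\label{eq:orders}
w\,\A_0\,w\,u_g\,w\qquad\text{and}\qquad w\,\B_0\,w\,u_e\,w,
\end{equation}
respectively. This is possible because $u_g$ and $u_e$ consist of the same templates.

The structures $\A,\B$ differ from these sums only in the tuples that connect a ball to its complement. Such a tuple joins elements at distance $\ell$ from a site to elements of height $\ell+1$. Add the corresponding \emph{junction edges} to the graph of blocks. Let $U$ be a ball of radius $r$ in the resulting graph. We show that $\A|U\equiv_q\B|U$.

\emph{Case 1: no junction edge has both ends in $U$.} Then $U$ is a window, and the two restrictions are those of the sums \eqref{eq:orders}. Put $a=\tp_q(\A_0|U)$ and $a'=\tp_q(\B_0|U)$. By \eqref{eq:ug}, the types to be compared are
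\[
(e_Uae_U)\,g_U\qquad\text{and}\qquad e_Ua'e_U.
\]
Suppose $U^\circ\in\K\setminus\K_0$. Its heights exceed $\ell$, so no element over it was removed. The evaluations of $*s_\A$ and $*s_\B$ at $U$ are therefore $e_Uae_U$ and $e_Ua'e_U$. The two types agree by the definition of $g$. In the remaining case, $g_U=e_U$ and all heights in $U^\circ$ are less than $50r$. Then $\theta'$ gives $\A_0|U\cong\B_0|U$, and the types agree again.

\emph{Case 2: some junction edge has both ends in $U$.} Every block of $U$ is then joined to an end of a junction edge by a path of length at most $2r$ without junction edges. If that end is private, the whole path is private, since $\ell-2r>8r$. If it is ordinary, the whole path is ordinary and has heights at most $\ell+1+2r<32r$. So the ordinary fibres over $U$ contain no elements of templates, and $\theta'$ matches them with their orders. It also matches the private fibres with their orders, since $u_g$ and $u_e$ are similar. Hence $\A|U\cong\B|U$.

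By Lemma~\ref{lem:blocks}, the associated linear orders make $\A$ and $\B$ equivalent under $\equiv_q$.

\subsection{Choice of the constants}\label{sec:constants}

The set of blocks, their graph, the sets of shapes and the templates are built from labelled neighbourhoods of bounded radius over a fixed palette. For given $\sigma,d,q$ there are finitely many possibilities for these data, whatever $\A$, $\B$ and $Z$ are. The group $\Pi$, the numbers $k_0$, the length of the vectors $\mathbf v(c)$, and the choices of $w$ and $u_g$ depend only on these data and on $m,q$. Taking maxima, we obtain $k_1$ and $n_0$ depending only on $\sigma,m,d,q$.

Let $\kappa$ be the number of $\rho$-types of elements in degree $d$, and let $\Delta'$ bound the size of a $3\rho$-ball. Put
\[
t_0=1,\qquad t_{i+1}=(\kappa t_i+n_0)\Delta',\qquad t=t_{\kappa+1},\qquad k=\kappa t+k_1.
\]
Let $\A,\B$ satisfy the hypotheses of Theorem~\ref{thm:main}, and equip them with orders having the same census. For some $i\leq\kappa$, no type has a number of occurrences in $\A$ in the interval $[t_i,t_{i+1})$. Call a type \emph{rare} if it occurs fewer than $t_i$ times in $\A$, and let $Z$ be the set of elements of rare type. Since $\A\approx_{\rho,t}\B$, we have $|Z_\A|=|Z_\B|\leq\kappa t_i$, and every other type occurs at least $t_{i+1}$ times in both structures. A greedy choice gives (H3).

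In each structure, $\bar z$ is the only increasing tuple of $|Z|$ elements of rare type. The ordered type of $\bar z_\A$ occurs once in $\A$. By equality of the censuses it occurs in $\B$, necessarily at $\bar z_\B$. This is (H1). Likewise, every tuple with the ordered type of some $\bar z\bar a$ begins with $\bar z$, which gives (H2). The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Order-invariance on string structures}\label{sec:strings}

As in \cite{HS}, a non-empty string over $\Sigma$ is represented by its positions, with the successor relation and the letter predicates. The auxiliary order is unrelated to the successor relation. These structures have degree at most $2$, so Theorem~\ref{thm:syntax} provides an effective syntax. We now give the algebraic characterisation.

A semigroup is \emph{locally commutative} if $exeye=eyexe$ for all elements $x,y$ and all idempotents $e$.

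\begin{theorem}\label{thm:strings}
Let $m$ be even. A language of non-empty strings is definable in order-invariant $\FOM m$ if and only if it is regular, its syntactic semigroup is locally commutative, and every subgroup of this semigroup has exponent dividing a power of $m$. In particular, definability of a regular language is decidable.
\end{theorem}

Both directions use the fact that every even permutation of $n$ points is a product of two $n$-cycles \cite{Bertram}.

\begin{proof}[Proof of necessity]
Let $\varphi$ define the language. Interpret $<$ as the natural order, from which the successor relation is definable. The language is then a union of $\equiv_q$-classes of ordered strings, for some $q$. So it is regular, and Lemma~\ref{lem:period} gives the condition on subgroups.

For local commutativity we permute parallel paths, as in \cite{GS,Niemisto,HS}. Let $a,b,x,y,e$ be strings such that $e$ is non-empty and has an idempotent image. Choose a prime $n$ not dividing $m$; thus $n\geq3$. In the string
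\[
a\,e^j\,x\,e^j\,y\,e^j\,(e^j)^{n-3}\,b,
\]
regard the $n$ displayed factors $e^j$ as the rows of an array with $j$ columns. Given a word $\pi_1\cdots\pi_{j-1}$ over $\Sym(n)$, reconnect column $i$ to column $i+1$ according to $\pi_i$. Order the positions outside the array first, and then the array column by column.

Quantification over positions amounts to quantification over columns and a finite case distinction. So the words over $\Sym(n)$ whose structure satisfies $\varphi$ are defined by an $\FOM m$-sentence using their natural order, say of rank $q'$. If the product of the word is the identity, the structure is isomorphic to the original string. If it is $(1\,2\,3)$, the structure is isomorphic to the string with $x$ and $y$ exchanged.

Write $(1\,2\,3)=c_1c_2$ with $n$-cycles $c_1,c_2$. By Lemma~\ref{lem:period}, the words $c_1^ic_2^i$ are $\equiv_{q'}$-equivalent for all large multiples $i$ of $m^{q'}$. Among these multiples are numbers congruent to $0$ and to $1$ modulo $n$. By invariance and the idempotence of $e$, the language contains $aexeyeb$ if and only if it contains $aeyexeb$.
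\end{proof}

\begin{proof}[Proof of sufficiency]
Let $S$ be the syntactic semigroup. Let $\nu\geq m$ be a power of $m$ divisible by the exponents of its subgroups. We use walks in a graph of factors, in the manner of Th\'erien and Weiss \cite{TW}. Put $n=|S|+1$. A string of length greater than $n$ is a walk in the graph with vertices $\Sigma^n$ and edges $\Sigma^{n+1}$. A \emph{loop at $v$} is a non-empty subwalk from $v$ to $v$. The following operations preserve the image of the string in $S$:
\begin{enumerate}
\item[(i)] exchanging two consecutive loops at the same vertex;
\item[(ii)] inserting $\nu$ more copies of a loop that is already repeated $|S|$ times in a row.
\end{enumerate}
For (i), two non-empty prefixes of $v$ have the same image. So the image of some non-empty prefix $v'$ of $v$ is fixed by right multiplication with an idempotent $e$. Cut the string after $v'$ at the three visits. The operation changes $xy_1y_2z$ into $xy_2y_1z$, and in both strings each cut follows an occurrence of $v'$. We may insert $e$ at the cuts and use local commutativity. For (ii), use $y^{|S|}=y^{|S|+\nu}$ in $S$.

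Close the walk by a special edge from its last vertex to its first, and regard different occurrences of an edge as distinct parallel edges. We obtain an Euler circuit of a multigraph. An \emph{enumeration} orders each family of parallel occurrences. Together with a fixed order on $\Sigma^{n+1}$, and with the special edge first, it orders the incoming and the outgoing edges at each vertex $v$. The circuit defines a bijection $\alpha_v$ from the former to the latter. The \emph{sign at $v$} is the sign of this bijection.

Let $\gamma_v$ send an outgoing edge to the incoming edge by which the circuit next returns to $v$. It does not depend on $\alpha_v$. Replacing $\alpha_v$ by $\alpha$ gives an Euler circuit exactly when $\gamma_v\alpha$ is a single cycle. Such a replacement preserves all signs. It permutes the loops at $v$, so by (i) it also preserves the image in $S$.

\emph{Step 1. Enumerated walks with the same ends, edge multiplicities and signs have the same image.} The enumerations identify their multigraphs. Fix a visited vertex $v$, and mark the data of the second walk by primes. Both $\gamma_v\alpha_v$ and $\gamma'_v\alpha'_v$ are single cycles, and the signs agree. So $\gamma'_v\gamma_v^{-1}$ is even. Write it as $c'c^{-1}$ with single cycles $c,c'$, and put $\alpha=\gamma_v^{-1}c$. Then $\gamma_v\alpha=c$ and $\gamma'_v\alpha=c'$. We can therefore replace the bijection at $v$ by $\alpha$ in both circuits. Doing this at each vertex in turn makes the circuits equal.

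\emph{Step 2. There is a $t_1$ such that, if all edges of a simple cycle occur at least $t_1$ times, their multiplicities can be increased by $\nu$ without changing the ends, the signs or the image.} Let the cycle be $\varepsilon_1\cdots\varepsilon_j$. Suppose that $P=\varepsilon_1\cdots\varepsilon_i$, with $i<j$, and the edge $\varepsilon_{i+1}$ both occur at least $s$ times. Split the walk at its visits to the last vertex of $P$. At least $s-1$ of the resulting loops end with $P$, and at least $s-1$ begin with $\varepsilon_{i+1}$. Permuting the loops produces $\lfloor(s-1)/2\rfloor$ occurrences of $P\varepsilon_{i+1}$. For large $t_1$, iterating this gives $|S|$ occurrences of the cycle. Make them consecutive by (i), and apply (ii).

Enumerate the new edges last among their parallels, in order of traversal. At each vertex of the cycle other than its start, the bijection gains $\nu$ consecutive edges mapped monotonically to $\nu$ consecutive edges. This adds a multiple of $\nu$ inversions. At the start, the result is also composed with a cycle of length $\nu+1$. Since $\nu$ is even, no sign changes.

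\emph{Step 3. For some $t$, it suffices in Step 1 that the multiplicities agree up to the threshold $t$ and modulo $\nu$.} Take $t\geq t_1$, and let $E_1$ be the union of the simple cycles all of whose edges occur at least $t_1$ times. This set is the same for both walks. A walk decomposes into a simple path and simple cycles. So, for large $t$, every edge occurring at least $t$ times lies in $E_1$.

Thus the second multiplicity vector minus the first is $\nu z$, for an integer circulation $z$ supported on $E_1$. Choose an integer circulation $y$ supported on $E_1$ with $y\geq0$ and $y+z\geq0$. Both $y$ and $y+z$ are sums of simple cycles in $E_1$. By Step 2, we can add $\nu(y+z)$ to the first walk and $\nu y$ to the second. Now Step 1 applies.

Finally, any order on the positions induces an enumeration. The ends and the threshold counts are first-order definable. The multiplicities modulo $\nu$ are definable in $\FOM m$ with the order, by repeatedly selecting every $m$-th occurrence. The signs are definable by counting inversions modulo $2$, since $m$ is even. By Step 3, these data determine membership, whatever the order. Treating the finitely many short strings separately, we obtain a defining sentence that is order-invariant on strings. By Theorem~\ref{thm:syntax}, it can be chosen order-invariant on all finite structures.
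\end{proof}

\section{Conclusion}\label{sec:conclusion}

On structures of bounded degree, all the non-locality of order-invariant $\FOM m$ comes from counting tuples by their ordered neighbourhoods. This gives the logic a normal form and an effective syntax there. On strings, the signs of permutations suffice, and the definable languages have a decidable characterisation.

Several questions remain. Our proof obtains the tuple length $k$ by compactness, and we have not shown that the translation into the normal form is computable. Explicit bounds would be of interest. For ranked trees, Theorem~\ref{thm:syntax} gives an effective syntax, but we have no decision procedure for definability. Finally, our results concern a linear order only. With arbitrary numerical predicates and moduli that are not prime powers, even shift locality would imply new circuit lower bounds \cite{HS}. For prime powers, one may ask whether Theorem~\ref{thm:main} has an arb-invariant analogue with polylogarithmic radius and tuple length.

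\end{document}
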